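\documentclass[aps,prd,nofootinbib,tightenlines,fleqn,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{A cutoff-independent bound on the binding of the doubly charmed
strange molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $J^P=1^+$ $D^*D_s$--$DD_s^*$--$D^*D_s^*$ system, in which a
recent meson-exchange calculation finds a $T_{cc\bar s}$ bound by $4$ to
$34$~MeV, depending on the cutoff. We use the static $S$-wave potentials of
the same Lagrangian, with any common positive regulator and with arbitrary
further forces that are additive in the light flavors. We prove that the
binding energy satisfies $B_s\le(B_n+B_h)/2+0.22$~MeV, where $B_n$ and $B_h$
are the isoscalar $DD^*$ binding energies at the physical pion mass and at
$m_\pi\simeq690$~MeV. The proof assumes only that the isovector interactions
are not close to binding. The LHCb pole and lattice QCD then give
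$B_s<0.8$~MeV for every cutoff. If the two isoscalar systems are also
described by local potentials with the properties found on the lattice, the
strange system has no bound state.
\end{abstract}
\maketitle

\section{Introduction}
The $T_{cc}(3875)^+$ observed by the LHCb Collaboration has its pole
$360(40)$~keV below the $D^{*+}D^0$ threshold, and the data favor
$I(J^P)=0(1^+)$~\cite{LHCb}. An isoscalar $cc\bar u\bar d$ state belongs to a
flavor triplet, whose other members have the quark content $cc\bar u\bar s$
and $cc\bar d\bar s$. Whether this strange doublet, $T_{cc\bar s}$, is bound
is an open question.

The predictions disagree. The strange channels were studied with one-boson
exchange before the discovery~\cite{Li}. Saturating contact interactions with
light mesons gives bound strange partners if the $T_{cc}$ is
molecular~\cite{Peng}, whereas symmetry relations for compact states place
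the $T_{cc\bar s}$ above threshold~\cite{Tanaka}. A lattice calculation at
$m_\pi\simeq280$~MeV finds no pole near the
thresholds~\cite{Shrimal}. This does not settle the physical case, since the
$T_{cc}$ itself is unbound at that pion mass~\cite{Padmanath}.

Kim and Kim~\cite{KK} recently solved the coupled-channel equations with
$\eta$, $K$, $K^*$, $\sigma$, and $f_0$ exchange. They found a predominantly
triplet $1^+$ state at $3972.90$~MeV, which is $4.01$~MeV below the $D^*D_s$
threshold, and showed that the $D^*D_s^*$ channel is needed to bind it. The
result depends strongly on their reduced cutoff mass. The pole is virtual at
$550$~MeV and is bound by $34$~MeV at $700$~MeV.

In the present work, we remove the cutoff from the problem by comparing the
strange system with two systems whose light quarks are degenerate. One is the
physical $DD^*$ system, which is known from experiment. In the other, both
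light quarks have the strange-quark mass, and this system has been simulated
on the lattice~\cite{Ikeda}. Every force that is additive in the two light
flavors cancels between the strange Hamiltonian and the mean of these two.
What is left can be calculated, and we show that it is repulsive apart from a
weak pion tail and a small term in the sextet channel. The inputs are thus
properties of nonstrange systems only, and the conclusion holds at the
physical masses.

Bounding an unequal-flavor Hamiltonian by two equal-flavor ones is the idea
of the hadron mass inequalities of Bertlmann and Martin, Nussinov, and
Lieb~\cite{BM,NL}. We also use Bargmann's estimate~\cite{Bargmann} and the
standard ground-state representation of a Schr\"odinger operator. To our
knowledge, the inequality for spin- and flavor-dependent meson exchange with
coupled channels, and its consequence for the $T_{cc\bar s}$, are new.

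The paper is organized as follows. Section~\ref{sec:2} defines the three
Hamiltonians and their difference. Section~\ref{sec:3} determines the sign of
that difference, derives the bounds, and discusses their sensitivity to the
assumptions. Section~\ref{sec:4} gives our conclusions.

\section{Theoretical Framework}
\label{sec:2}
\subsection{Coupled-channel Hamiltonians}
\label{sec:2-1}
We keep the ${}^3S_1$ waves of $D^*D_s$, $DD_s^*$, and $D^*D_s^*$, with the
isospin-averaged masses of Ref.~\cite{KK}. Energies are measured from the
$D^*D_s$ threshold at $3976.91$~MeV. The radial Hamiltonian is
$H_s=K_s+V_s$, with
\begin{align}
K_s=\mathrm{diag}\,(T_{\mu_1},\;T_{\mu_2}+\delta,\;T_{\mu_3}+\Delta_s),
\qquad T_\mu=-\frac1{2\mu}\frac{d^2}{dr^2}.
\end{align}
Here $\mu_1=994.1$~MeV, $\mu_2=991.1$~MeV, $\delta=2.54$~MeV, and
$\Delta_s=143.85$~MeV.

Let $\mathcal P$ interchange the two light flavors. The triplet $\bm3_A$ has
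$\mathcal P=-1$ and contains the pseudoscalar-vector state
$PV=(D^*D_s-DD_s^*)/\sqrt2$ and the vector-vector state $VV=D^*D_s^*$. The
sextet $\bar{\bm6}_S$ has $\mathcal P=+1$ and contains
$(D^*D_s+DD_s^*)/\sqrt2$. We denote the total charm spin by $S_c$ and the
total light spin by $j$, as is usual for the $T_{cc}$~\cite{Du}. With a
suitable phase for $VV$, the states $(PV\pm VV)/\sqrt2$ have
$(S_c,j)=(1,0)$ and $(0,1)$. The sextet state has $(1,1)$. The light-quark
spin operators therefore give
\begin{align}
-\bm\sigma_1\cdot\bm\sigma_2=3\Pi_0-\Pi_1\quad(\bm3_A),\qquad
\bm\sigma_1\cdot\bm\sigma_2=1\quad(\bar{\bm6}_S),
\label{eq:spin}
\end{align}
where $\Pi_j$ projects on light spin $j$. In the $(PV,VV)$ basis, all four
entries of $\Pi_0$ equal $1/2$.

The reference Hamiltonians $H_x=K_x+V_x$, $x=n,h$, act on the same space.
Their triplet and sextet blocks are the isoscalar and isovector $1^+$
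channels. The system $n$ has the physical $D^{(*)}$ masses. In the system
$h$, all three light quarks have the strange-quark mass. Its light-meson
masses follow from equal spacing in the squared masses, and its charmed
mesons have the $D_s^{(*)}$ masses. We raise its $PV$ reduced mass by
$0.3\%$, so that $2/\mu_1=1/\mu_n+1/\mu_h$. The parameters are listed in
Table~\ref{tab:1}.

\begin{table}[htp]
\centering
\caption{Parameters of the three systems, in MeV.}
\label{tab:1}
\begin{tabular}{c|c|c|c|c}
\hline\hline
System & $PV$ reduced mass & $VV$ threshold & Pseudoscalars & Vectors\\
\hline
$n$ & $\mu_n=967.7$ & $141.31$ & $m_\pi=138$, $m_\eta=548$ & $m_{V_n}=775$\\
$s$ & $\mu_1$, $\mu_2$ & $143.85$ & $m_K=495$, $m_\eta=548$ & $m_{V_s}=893.9$\\
$h$ & $\mu_h=1022.1$ & $143.85$ & $m_h=686.3$ & $m_{V_h}=998.7$\\
\hline\hline
\end{tabular}
\end{table}

The inverse $VV$ reduced mass of $s$ is exactly the mean of those of $n$ and
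$h$. Replacing $\mu_2$ by $\mu_1$ and $\delta$ by zero can only lower $K_s$.
Hence
\begin{align}
K_s\ge\tfrac12(K_n+K_h)+\epsilon\,\Pi_{VV},\qquad\epsilon=1.27~\mathrm{MeV}.
\label{eq:kin}
\end{align}
The right-hand side commutes with $\mathcal P$.

\subsection{Meson-exchange potentials}
\label{sec:2-2}
In the static limit, the Lagrangian of Ref.~\cite{KK} gives the pseudoscalar
vertex $(g/f_\pi)\,\bm\sigma\cdot\bm q$ and the vector vertices
$\beta g_V/\sqrt2$ and $\sqrt2\lambda g_V\,\bm\sigma\times\bm q$. We take
$g=0.59$, $f_\pi=132$~MeV, $g_V=5.8$, $\beta=0.9$, and
$\lambda=-0.56~\mathrm{GeV}^{-1}$ from that work. Averaging over the
direction of $\bm q$ leaves three constants,
\begin{align}
C_P=\frac{g^2}{3f_\pi^2}=6.659~\mathrm{GeV}^{-2},\qquad
A=\frac{\beta^2g_V^2}{2}=13.62,\qquad
C_V=\frac43\lambda^2g_V^2=14.07~\mathrm{GeV}^{-2}.
\end{align}
We write $Y_m=e^{-mr}/(4\pi r)$ and $Z_m=m^2Y_m$. The Fourier transform of
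$-q^2/(q^2+m^2)$ is $Z_m-\delta^3(\bm r)$. Apart from the contact terms, the
pseudoscalar and vector potentials are
\begin{align}
V^P_n&=C_P\,\bm\sigma_1\cdot\bm\sigma_2
  \left[(\mathcal P-\tfrac12)Z_\pi+\tfrac16Z_\eta\right],&
V^P_s&=C_P\,\bm\sigma_1\cdot\bm\sigma_2
  \left[\mathcal PZ_K-\tfrac13Z_\eta\right],\nonumber\\
V^P_h&=C_P\,\bm\sigma_1\cdot\bm\sigma_2\,(\mathcal P-\tfrac13)Z_h,&
V^V_x&=\mathcal P\left[AY_{V_x}
  +C_V\,\bm\sigma_1\cdot\bm\sigma_2\,Z_{V_x}\right].
\label{eq:pot}
\end{align}
The contact terms are identical in the three systems.

The scalar couplings of Ref.~\cite{KK} factorize into a spin part,
$g_P=2.210$ or $g_{P^*}=7.675$, and a flavor part. The flavor parts
$(c_n,c_s)$ are $(0.6788,\,0.2801)$ for the $\sigma$ at $500$~MeV and
$(0.1980,\,-0.9600)$ for the $f_0$ at $990$~MeV. Thus
\begin{align}
V^S_n=-\Gamma\sum_{S=\sigma,f_0}c_{S,n}^2Y_S,\qquad
V^S_s=-\Gamma\sum_{S=\sigma,f_0}c_{S,n}c_{S,s}Y_S,
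\end{align}
where $\Gamma=g_Pg_{P^*}$ in the $PV$ states and $\Gamma=g_{P^*}^2$ in the
$VV$ state. The scalar spectrum at a heavy pion mass is different, so we
assume only that $V^S_h\le0$.

The full interaction is
\begin{align}
V_x=\rho*(V^P_x+V^V_x+V^S_x)+X_x,\qquad X_s=\tfrac12(X_n+X_h).
\label{eq:class}
\end{align}
The regulator $\rho\ge0$ is any spherical density with unit integral, and $*$
denotes convolution. This includes monopole, multipole, and Gaussian form
factors normalized at $\bm q=0$, with any common cutoff. The operators $X_n$
and $X_h$ commute with $\mathcal P$ and are otherwise arbitrary, provided that
the Hamiltonians are bounded below. They contain the regulated contact terms,
and they may be nonlocal or break spin symmetry.

Two symmetries motivate this form of $X$. First, the triplet and sextet states
have different $(S_c,j)$. In the heavy-quark limit an $S$-wave force cannot
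mix them, whatever the value of $m_s$. Second, interchanging the two flavors
maps each block onto itself, so each block is a symmetric function of the two
valence masses. Its linear term is proportional to their sum and is therefore
additive. At fixed sea-quark masses, $X$ thus covers all first-order flavor
breaking within the blocks. The dependence on the sea is assigned to the
exchanged mesons.

\subsection{Construction of the remainder matrices}
\label{sec:2-3}
The unknown operators $X_x$ cancel in the difference
\begin{align}
V_s-\tfrac12(V_n+V_h)=\rho*W.
\end{align}
From now on, masses are in GeV and $r$ is in GeV$^{-1}$ unless other units
are shown. We define
\begin{align}
w_S&=g_Pg_{P^*}\sum_S\left(\tfrac12c_{S,n}^2-c_{S,n}c_{S,s}\right)Y_S
   =0.683\,Y_\sigma+3.557\,Y_{f_0},\nonumber\\
w_E&=A\left[\tfrac12(Y_{V_n}+Y_{V_h})-Y_{V_s}\right],\qquad
w_M=C_V\left[Z_{V_s}-\tfrac12(Z_{V_n}+Z_{V_h})\right],\nonumber\\
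w_P&=C_P\left[Z_K+\tfrac5{12}Z_\eta-\tfrac23Z_h-\tfrac34Z_\pi\right]
   =1.632\,Y_K+0.833\,Y_\eta-2.091\,Y_h-0.0951\,Y_\pi.
\label{eq:w}
\end{align}
The scalar remainder in the $VV$ state is $(g_{P^*}/g_P)w_S\ge w_S$, and the
term $-V_h^S/2$ is non-negative. Equations~\eqref{eq:spin}
and~\eqref{eq:pot} then give, for the two blocks,
\begin{align}
W_{3}&\ge(w_S+w_E+3w_M+3w_P)\,\Pi_0+(w_S+w_E-w_M-w_P)\,\Pi_1,
\label{eq:W3}\\
W_{\bar6}&\ge w_S-w_E+w_M
  +1.632\,Y_K-0.833\,Y_\eta-1.046\,Y_h-0.032\,Y_\pi.
\label{eq:W6}
\end{align}

\section{Results and discussion}
\label{sec:3}
Let $-B_s$ be the bottom of the spectrum of $H_s$. Let $-B_n$ and $-B_h$ be
the bottoms of the spectra of the isoscalar blocks of $H_n$ and $H_h$. We
assume that the isovector interactions are not close to binding:
\begin{align}
V_x^{\bar6}\ge-0.8\,T_{\mu_x},\qquad x=n,h.
\label{eq:isov}
\end{align}
This allows any repulsion, and attraction up to $80\%$ of the critical
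strength. The lattice isovector potentials are repulsive at all distances for
$m_\pi=411$--$699$~MeV~\cite{Ikeda}, and the scattering length is repulsive
at $280$~MeV~\cite{Meng}. Under this assumption, every interaction of the
form~\eqref{eq:class} satisfies
\begin{align}
B_s\le\tfrac12(B_n+B_h)+0.22~\mathrm{MeV}.
\label{eq:main}
\end{align}

We bound the remainder in Sec.~\ref{sec:3-1} and derive Eq.~\eqref{eq:main}
in Sec.~\ref{sec:3-2}. In Sec.~\ref{sec:3-3} we use the lattice potentials to
exclude binding altogether. We then relax the assumptions in
Sec.~\ref{sec:3-4} and compare with Ref.~\cite{KK} in Sec.~\ref{sec:3-5}.

\subsection{Role of the individual exchanges}
\label{sec:3-1}
We first show that, at every $r$,
\begin{align}
W_3\ge-\bar w\,\Pi_0,\qquad
\bar w(r)=\min\{0.37~\mathrm{MeV},\;0.286\,Y_\pi(r)\}.
\label{eq:env}
\end{align}

\emph{Vector exchange.} The squared vector masses are equally spaced by
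$d=0.1984$. For a smooth function $f$,
\begin{align}
\tfrac12[f(z+d)+f(z-d)]-f(z)=\tfrac12d^2\langle f''\rangle,
\end{align}
where the average is over $z+t$, $|t|\le d$, with weight $(d-|t|)/d^2$. With
$y=mr$, the second derivatives of $Y_m$ and $Z_m$ with respect to $m^2$ are
$(1+y)e^{-y}/(16\pi m^3)$ and $(y-3)e^{-y}/(16\pi m)$. Therefore
\begin{align}
4\pi r\,w_E=\left\langle\frac{d^2}{8m^2}\frac{A}{m^2}\,y(1+y)e^{-y}\right\rangle
\ge0,\qquad
4\pi r\,w_M=\left\langle\frac{d^2}{8m^2}\,C_V\,y(3-y)e^{-y}\right\rangle.
\label{eq:vec}
\end{align}
The average runs over $0.775\le m\le0.999$. In this range
$d^2/(8m^2)\le0.0082$ and $A/m^2\ge13.65$, so that
\begin{align}
\frac A{m^2}(1+y)+3C_V(3-y)\ge-28.6\,(y-4.9),\qquad
\frac A{m^2}(1+y)-C_V(3-y)\ge27.7\,y-28.6.
\label{eq:lin}
\end{align}
Since $y\ge0.775\,r$, we have $e^{-y}\le e^{-r/2}e^{-0.354y}$. The maximum of
$y(y-4.9)e^{-0.354y}$ is below $1.53$. The first inequality in
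Eq.~\eqref{eq:lin} thus gives
\begin{align}
w_E+3w_M\ge-0.36\,Y_\sigma\ge-w_S.
\label{eq:v0}
\end{align}
The second one, together with $ye^{-y}\le1/e$, gives
\begin{align}
4\pi r\,(w_E-w_M)\ge-0.09\quad(r\le1.35),\qquad
w_E-w_M\ge0\quad(r\ge1.35).
\label{eq:v1}
\end{align}

\emph{Light spin $j=0$.} We write
\begin{align}
4\pi r\,w_P=e^{-0.495r}\left[G(r)-0.0951\,e^{0.357r}\right],\qquad
G(r)=1.632+0.833\,e^{-0.053r}-2.091\,e^{-0.191r}.
\end{align}
The bracket is concave on $[0,8]$ and equals $0.28$ and $0.07$ at the ends.
Hence $w_P\ge0$ on this interval. For $r\ge8$ we have $G\ge1.632$, so that
\begin{align}
-12\pi r\,w_P\le N(r)=0.2854\,e^{-0.138r}-4.895\,e^{-0.495r}.
\end{align}
The function $N$ increases up to $r=11.5$, where it has its maximum $0.042$,
and $N(10)=0.0371$. Treating $8\le r\le10$ and $r\ge10$ separately, we obtain
\begin{align}
-3w_P\le\max\left\{\frac{N(10)}{32\pi},\frac{0.042}{40\pi}\right\}
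<0.37~\mathrm{MeV}.
\end{align}
Since $G>0$, we also have $-3w_P\le0.286\,Y_\pi$. Thus $3w_P\ge-\bar w$. By
Eq.~\eqref{eq:v0}, the coefficient of $\Pi_0$ in Eq.~\eqref{eq:W3} is at
least $-\bar w$.

\emph{Light spin $j=1$.} Here $4\pi r(w_S-w_P)=e^{-0.495r}(F_+-F_-)$, where
\begin{align}
F_+&=0.683\,e^{-0.005r}+3.557\,e^{-0.495r}+2.091\,e^{-0.191r}
     +0.0951\,e^{0.357r},\nonumber\\
F_-&=1.632+0.833\,e^{-0.053r}.
\end{align}
The function $F_-$ is decreasing and $F_+$ is convex, with $F_+(5.5)=2.307$,
$F_+'(5.5)=-0.017$, and $F_+(6)=2.320$. It follows that $F_+$ decreases on
$[0,5.5]$ and is at least $2.298$ everywhere. Table~\ref{tab:2} then shows
that $F_+>F_-$ for all $r$. On its first interval,
$4\pi r(w_S-w_P)>0.9$, which outweighs the negative term in
Eq.~\eqref{eq:v1}. The coefficient of $\Pi_1$ is therefore non-negative, and
Eq.~\eqref{eq:env} follows.

\begin{table}[htp]
\centering
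\caption{Bounds for the $j=1$ component. Rounding the constants changes the
entries by less than $0.005$.}
\label{tab:2}
\begin{tabular}{c|c|c}
\hline\hline
Interval & Lower bound on $F_+$ & Upper bound on $F_-$\\
\hline
$[0,\,1.35]$ & $F_+(1.35)=4.271$ & $F_-(0)=2.465$\\
$[1.35,\,4]$ & $F_+(4)=2.531$ & $F_-(0)=2.465$\\
$[4,\,5]$ & $F_+(5)=2.337$ & $F_-(4)=2.306$\\
$[5,\,\infty)$ & $2.298$ & $F_-(5)=2.271$\\
\hline\hline
\end{tabular}
\end{table}

\emph{Sextet.} We drop $w_S\ge0$ in Eq.~\eqref{eq:W6} and use
$Y_\eta,Y_h\le Y_K$. This gives $W_{\bar6}\ge-w_6$, with
\begin{align}
w_6=0.247\,Y_K+0.032\,Y_\pi+w_E+\max(-w_M,0).
\end{align}
The four terms contribute at most $0.50$, $0.24$, $0.37$, and $0.04$ to
$4\pi\int r\,w_6\,dr$. The first three values follow from
$4\pi\int rY_m\,dr=1/m$. The last follows from Eq.~\eqref{eq:vec} and
$\int_3^\infty y(y-3)e^{-y}dy=5e^{-3}$. Hence
$2\mu_1\int r\,w_6\,dr<0.19$.

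This integral is the Coulomb potential of $w_6$ at the origin. By Newton's
theorem~\cite{LL}, it does not increase under convolution with $\rho$. A
radial function obeys $\phi(r)^2\le r\int\phi'^2dr$, and we obtain Bargmann's
estimate in the form
\begin{align}
\rho*W_{\bar6}\ge-0.19\,T_{\mu_1}.
\label{eq:sext}
\end{align}

\subsection{Upper bound on the binding energy}
\label{sec:3-2}
Equation~\eqref{eq:kin} bounds $H_s$ from below by an operator that is block
diagonal in flavor. By Eqs.~\eqref{eq:isov} and~\eqref{eq:sext}, its sextet
block is at least $(0.2-0.19)T_{\mu_1}\ge0$.

For the triplet block, let $\phi=(\phi_1,\phi_2)$ be the real $PV$ and $VV$
components. We denote the expectation value of this block by $Q_3[\phi]$, and
those of the isoscalar blocks of $H_n$ and $H_h$ by $Q_n[\phi]$ and
$Q_h[\phi]$. Convolution with $\rho\ge0$ preserves Eq.~\eqref{eq:env}, and
$\rho*\bar w\le0.37$~MeV. We use
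\begin{align}
(\phi_1+\phi_2)^2\le\frac{\phi_1^2}{1-t}+\frac{\phi_2^2}{t},\qquad
t=\frac{0.37~\mathrm{MeV}}{2\epsilon}=0.146.
\end{align}
The $\phi_2^2$ term is then absorbed by $\epsilon\Pi_{VV}$, and we find
\begin{align}
Q_3[\phi]\ge\tfrac12Q_n[\phi]+\tfrac12Q_h[\phi]
-\int_0^\infty\tilde w\,\phi_1^2\,dr,\qquad
\tilde w=0.586\,\rho*\bar w\le0.22~\mathrm{MeV}.
\label{eq:form}
\end{align}
Since $Q_x[\phi]\ge-B_x\|\phi\|^2$, this proves Eq.~\eqref{eq:main}.

We now insert the data. We take the $T_{cc}(3875)^+$ to be the lowest
isoscalar state, in agreement with the nearly physical lattice
calculation~\cite{Lyu}. Its pole lies $1.07(4)$~MeV below the mean of the
$D^{*+}D^0$ and $D^{*0}D^+$ thresholds. If isospin breaking enters through
these thresholds, the isospin-symmetric ground state is a trial function for
the physical system. This gives $B_n\le1.1$~MeV.

For the system $h$, we use the ensemble of Ref.~\cite{Ikeda} with
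$m_\pi=699$~MeV. Its isoscalar potential is attractive at all distances and
has no bound state. The scattering length is $0.291(43)(10)$~fm, in the
convention $k\cot\delta\to1/a$. This ensemble has a heavier third quark than
$h$, a reduced mass of $1038$~MeV, and a hyperfine splitting of $160$~MeV, so
the identification is approximate. It is far from binding, however, and the
same work finds no bound state at $572$ or $411$~MeV either. With $B_h=0$,
\begin{align}
B_s\le0.77~\mathrm{MeV},\qquad\text{that is,}\qquad
M(T_{cc\bar s})>3976.1~\mathrm{MeV}.
\label{eq:num}
\end{align}
Neither the regulator nor the additive forces enter this bound.

\subsection{Absence of a bound state}
\label{sec:3-3}
So far we have used only that $h$ is unbound. To use its scattering length,
we adopt the description of Refs.~\cite{Ikeda,Lyu}, in which the closed
channel is absorbed into a local $DD^*$ potential. Precisely, we assume that
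\begin{align}
Q_x[\phi]\ge q_x[\phi_1]\equiv\int_0^\infty
\left(\frac{\phi_1'^2}{2\mu_x}+U_x\phi_1^2\right)dr,\qquad U_x\le0,
\qquad x=n,h,
\label{eq:local}
\end{align}
with short-range potentials that have the following properties.
\begin{enumerate}
\item $U_h$ has no bound state, and its scattering length is at most
$a=0.38$~fm. This is two standard deviations above the lattice value.
\item $U_n$ binds by at most $\kappa^2/(2\mu_n)$, with
$\kappa=0.25~\mathrm{fm}^{-1}$. This corresponds to $1.26$~MeV.
\item For $r>R=1.5$~fm, $|U_n|\le b\,e^{-2m_0r}/r^2$, with
$b=50~\mathrm{MeV\,fm}^2$ and $m_0=135$~MeV. Reference~\cite{Lyu} finds a
tail of this form with the coefficient $43(3)~\mathrm{MeV\,fm}^2$.
\end{enumerate}
We show that $H_s$ then has no bound state. It suffices to consider smooth
test functions $\varphi$ with compact support in $(0,\infty)$.

Let $u$ be the regular zero-energy solution for $U_h$, normalized to unit
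slope at infinity. It is positive because there is no bound state, and
concave because $U_h\le0$. Thus $u'\ge1$ and $u\le r+a$. Integration by parts
gives $2\mu_hq_h[\varphi]=\int u^2[(\varphi/u)']^2dr$. By the Cauchy-Schwarz
inequality,
\begin{align}
\frac{\varphi(r)^2}{u(r)^2}\le2\mu_hq_h[\varphi]\int_r^\infty\frac{dr'}{u^2}
\le2\mu_hq_h[\varphi]\int_r^\infty\frac{u'\,dr'}{u^2}
=\frac{2\mu_hq_h[\varphi]}{u(r)}.
\end{align}
It follows that
\begin{align}
\varphi(r)^2\le2\mu_h\,(r+a)\,q_h[\varphi].
\label{eq:point}
\end{align}

For the system $n$, we define $\tilde\varphi=\varphi$ for $r\le R$ and
$\tilde\varphi=\varphi(R)e^{-\kappa(r-R)}$ for $r>R$. The second property
gives $q_n[\tilde\varphi]+\kappa^2\|\tilde\varphi\|^2/(2\mu_n)\ge0$. Since
$U_n\le0$, the region $r>R$ contributes at most
$\kappa\varphi(R)^2/(2\mu_n)$ to this expression. This bounds the part of
$q_n[\varphi]$ that comes from $r\le R$. Dropping the kinetic energy in the
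outer part, we obtain
\begin{align}
q_n[\varphi]\ge-\frac1{2\mu_n}\left[\kappa\varphi(R)^2
+\kappa^2\int_0^R\varphi^2dr\right]-\int_R^\infty|U_n|\varphi^2dr.
\label{eq:qn}
\end{align}

We insert Eqs.~\eqref{eq:local} and~\eqref{eq:qn} into Eq.~\eqref{eq:form}
and apply Eq.~\eqref{eq:point} to each negative term. The result is
$2Q_3[\phi]\ge(1-\Xi)\,q_h[\phi_1]$, with
\begin{align}
\Xi=\frac{\mu_h}{\mu_n}\left[\kappa(R+a)+\kappa^2R\left(\frac R2+a\right)\right]
+2\mu_h\int_R^\infty(r+a)|U_n|\,dr+4\mu_h\int_0^\infty(r+a)\,\tilde w\,dr.
\end{align}
The first term is $0.61$. The second is at most
$2\mu_hb\,(1+a/R)E_1(2m_0R)=0.15$, where $E_1(2.05)=0.046$ is the exponential
integral.

In the third term, both $\bar w$ and $(r+a)/r^2$ decrease with $r$. By the
Hardy-Littlewood rearrangement inequality~\cite{LL}, translating $\bar w$
cannot increase their three-dimensional overlap. The same is then true of
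convolution with $\rho$. We use the constant in Eq.~\eqref{eq:env} for
$r\le12$ and the Yukawa function beyond. This gives
$\int(r+a)\bar w\,dr\le0.0352+0.0366$, so the third term is below $0.18$.
Altogether,
\begin{align}
\Xi<0.95.
\end{align}
The triplet block is therefore non-negative, as is the sextet block. Thus
$H_s\ge0$, and there is no bound $T_{cc\bar s}$.

\subsection{Dependence on the scalar couplings and omitted forces}
\label{sec:3-4}
The scalar couplings are the least certain parameters, and we used their
values to control the $j=1$ component. They can be traded for a sign
condition. Consider any set of scalars, possibly empty, with factorized
couplings, $g_Pg_{P^*}\ge0$, and $c_s/c_n\le1/2$. Their remainder is
non-negative by Eq.~\eqref{eq:w}, so Eq.~\eqref{eq:sext} still holds. Suppose
that $V_s$ is local and that its $PV$--$VV$ entry is non-positive, meaning
that the $j=0$ force is the more attractive one.

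Replacing $\phi_i$ by $|\phi_i|$ then cannot raise $Q_3$. For non-negative
components, the local expectation value $\tau$ of $3\Pi_0-\Pi_1$ lies in
$[1,3]$. Equations~\eqref{eq:vec} and~\eqref{eq:lin} give
\begin{align}
w_E+3w_M\ge-\frac{28.6\,e^{-5.9}\,d^2}{32\pi m_{V_n}}>-0.04~\mathrm{MeV}.
\end{align}
Using $w_E\ge0$ and $3w_P\ge-0.37$~MeV, we find
\begin{align}
w_E+\tau(w_M+w_P)\ge\frac\tau3\,(w_E+3w_M+3w_P)\ge-0.41~\mathrm{MeV}.
\end{align}
Equation~\eqref{eq:main} therefore holds with $0.41$~MeV in place of
$0.22$~MeV, and the data give $B_s<1$~MeV.

The class~\eqref{eq:class} omits $D$ waves, recoil corrections, and
nonadditive short-range forces. The $D$-wave components are small in
Refs.~\cite{KK,Lyu}, but we have not bounded their effect. We can, however,
say how much unknown attraction is tolerated. Add a potential
$-w'(r)\le0$ in the $PV$ triplet, and assume Eq.~\eqref{eq:local} and the
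first property for $h$. By Eqs.~\eqref{eq:form} and~\eqref{eq:point}, the
bound~\eqref{eq:num} is unchanged as long as
\begin{align}
4\mu_h\int_0^\infty(r+a)\,w'(r)\,dr\le1.
\end{align}
For $w'=w'_0e^{-r^2/r_0^2}$ with $r_0=0.5$~fm, this allows depths up to
$32$~MeV.

\subsection{Flavor structure and relation to the nonstrange sector}
\label{sec:3-5}
The residues in Ref.~\cite{KK} for $D^*D_s$ and $DD_s^*$ are nearly equal and
opposite. This is what the $(S_c,j)$ assignments of Sec.~\ref{sec:2-1}
suggest, since mixing between the triplet and the sextet requires both flavor
and heavy-quark spin symmetry to be broken.

The kernel of Ref.~\cite{KK} is relativistic and has a different form factor
for each exchange. It is not itself a member of the class~\eqref{eq:class},
and we do not dispute the numerical solution of that model. Its spectrum in
fact conforms to Eq.~\eqref{eq:main}, which requires
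$B_n+B_h\ge7.5$~MeV for $B_s=4.01$~MeV. The nonstrange calculation quoted
there has an isoscalar state near $3823$~MeV, so that $B_n\simeq53$~MeV. The
bound $T_{cc\bar s}$ thus comes with a deeply bound isoscalar partner, which
has not been observed. Within our class, the $4$~MeV binding is excluded once
the isoscalar ground state is identified with the $T_{cc}(3875)^+$ and the
lattice input is imposed.

Flavor symmetry also indicates how far the system is from binding. The
triplet interaction is a symmetric function of the two valence masses. Up to
second order in their difference, it equals the isoscalar interaction at the
mean mass, where $m_\pi\simeq m_K$. The lattice scattering lengths are
$0.427(223)(104)$~fm at $411$~MeV and $0.543(177)(35)$~fm at
$572$~MeV~\cite{Ikeda}. Linear interpolation in $m_\pi^2$ gives $0.48(15)$~fm
for the strange triplet. This is only an estimate, since it neglects
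second-order and sea-quark effects. It is consistent with the weak interaction
seen in Ref.~\cite{Shrimal}.

\section{Summary and conclusions}
\label{sec:4}
We have compared the $1^+$ $D^*D_s$--$DD_s^*$--$D^*D_s^*$ Hamiltonian with the
mean of two Hamiltonians that have degenerate light quarks. All additive
forces cancel in the difference. In the triplet, the remaining meson exchanges
are repulsive up to a pion tail of at most $0.37$~MeV. In the sextet, they are
too weak to bind.

This gives $B_s\le(B_n+B_h)/2+0.22$~MeV for every common positive regulator.
With the LHCb pole and the absence of a lattice bound state at heavy pion
mass, the $T_{cc\bar s}$ binding energy is below $0.8$~MeV. This excludes, for
the interactions considered, the whole range of $4$--$34$~MeV found in
Ref.~\cite{KK}. With the local potentials suggested by the lattice, no bound
state remains.

These statements are proved for the static $S$-wave
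interactions~\eqref{eq:class} under the stated inputs. They are not theorems
of QCD, and they do not exclude a virtual state or a resonance near the
$D^*D_s^*$ threshold. A $T_{cc\bar s}$ bound by several MeV would require a
nonadditive attraction beyond these exchanges, or a failure of one of the
nonstrange inputs.

\end{document}
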